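# Multi-Scale McKean–Vlasov Particle Systems: Dimension-Free Large Deviations in Different Regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ interacting diffusions, each with a slow and a fast component, where $\delta$ is the intensity of the slow noise and $\varepsilon$ is the ratio of the time scales. We prove that the Laplace principle of averaging theory holds uniformly in $N$, with error $O(\varepsilon^{1/3}+\delta^{1/2})$ per particle, and that the exponent $1/3$ is optimal. No ergodicity uniform in $N$ is required, and both noises may be degenerate. For mean-field interactions we deduce the large deviation principle for the empirical measure of the slow trajectories, with no relation between $N$ and $\varepsilon$. When $\delta=O(\varepsilon)$ it holds at any interaction strength, so the fast dynamics may undergo phase transitions. For contractive fast dynamics we cover all three regimes, and the dimension-free estimate extends to every moderate deviation scale.

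**MSC:** 60F10, 60H10, 60K35.

**Keywords:** McKean–Vlasov particle systems; large deviation principle; multi-scale; phase transition; ergodic mean-field control.

## 1. Introduction

The averaging principle describes the typical motion of a slow variable driven by a fast one. The large deviation principle (LDP) and the moderate deviation principle (MDP) describe its rare motions. In a fixed dimension this theory goes back to Freidlin [19], and it was developed for fully coupled diffusions by Veretennikov [30], Dupuis and Spiliopoulos [17] and Puhalskii [27].

For multi-scale McKean–Vlasov SDEs, Röckner, Sun and Xie [28] proved the averaging principle, and Hong, Li, Liu and Sun [23] proved an LDP. The results depend on the regime:
$$
\theta:=\frac{\delta}{\varepsilon}\longrightarrow\begin{cases}\infty,&\text{Regime 1},\\ \bar\theta\in(0,\infty),&\text{Regime 2},\\ 0,&\text{Regime 3}.\end{cases}
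$$
Hong, Li and Li [22] obtained the MDP in Regimes 1 and 2. They left open Regime 3 and the dependence on the law of the fast variable. That dependence is allowed in the LDPs of [24] and [21], whose rate functions are of Regime 1 type. All these works assume that the fast dynamics is contractive.

In a McKean–Vlasov SDE the law is deterministic, so these theorems describe one atypical particle in a typical population. Rare events of the population itself are visible only in the underlying particle system,
$$
\begin{cases}
dX^i_t=\mathsf b(X^i_t,Y^i_t,\mu^N_t)\,dt+\sqrt\delta\,\sigma\,dW^{1,i}_t,\\[2pt]
dY^i_t=\dfrac1\varepsilon\,\mathsf f(X^i_t,Y^i_t,\mu^N_t)\,dt+\dfrac1{\sqrt\varepsilon}\,g\,dW^{2,i}_t,
\end{cases}
\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{(X^j_t,Y^j_t)}. \tag{1.1}
$$
Once the fast variables interact, their frozen dynamics may have several equilibria and a relaxation time exponential in $N$. Delgadino, Gvalani and Pavliotis [12] showed that mean-field and homogenization limits can then fail to commute.

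Several neighbouring problems have been solved. Bezemek and Spiliopoulos [2, 3] treat multi-scale particles with noise of order one that interact through the slow variables only. Orrieri [26] and Budhiraja and Conroy [6] treat the joint mean-field and small-noise limit with a single time scale. The closest works are those of Dupuis and Rousset [16], for elliptic diffusions on the torus, and of Budhiraja and Sullivan [8], for convex granular media. Like [1] for exclusion processes, they prove joint many-particle and long-time LDPs for occupation measures. In our terms they concern the fast system alone, with no slow variable to act back on it. Related singular limits of Hamilton–Jacobi equations on Wasserstein space are studied in [31, 14].

The aim of this paper is to prove the LDP for the coupled system (1.1). There are three results.

1. For arbitrary networks of $N$ slow-fast particles, the Laplace principle holds with an error bound independent of $N$, and the bound has the optimal order in $\varepsilon$ (Theorem 2.1).
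2. For contractive fast dynamics, such a bound holds in every regime and at every scale above that of the central limit theorem (Theorem 2.2).
3. The empirical measure of the slow trajectories of (1.1) satisfies an LDP in the joint limit (Theorem 2.3). The Hamiltonian is the value of an ergodic mean-field control problem. In Regimes 2 and 3 the interaction may have any strength.

To our knowledge, these are the first dimension-free deviation estimates in averaging, and the first LDP for slow-fast particle systems whose fast components interact. Our noises are additive and our slow drift is bounded, so our hypotheses do not contain those of [22].

Let us explain the difficulty and the strategy. Poisson equations and viable pairs rely on the ergodicity of the frozen equation, which is not uniform in $N$. Moreover, a formula based on stationary fast laws gives the wrong rate function (Subsection 6.2). We replace ergodicity by the following observation: the fast configuration can be steered towards any other at a cost of order $N$, which is small compared with the speed $N/\varepsilon$. We use it to restart the fast system on each block of a Khasminskii discretization [25]. The blocks become independent, and a law of large numbers in Hilbert space applies without dimensional constants. The degeneracy of the noise is handled by an exact penalization of the action, which also yields the passage $N\to\infty$. The steering is an asymptotic coupling in the sense of [20]. Two-sided approximate additivity, as used in Proposition 3.2, also underlies the homogenization rates of [29].

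Section 2 states the results, and Section 3 studies the frozen equation. Section 4 proves the dimension-free estimates, and Section 5 proves the mean-field LDP. Section 6 is an appendix with two examples.

Throughout, $C$ denotes a constant depending only on the numbers $K,\kappa,T,\ell$ introduced below, and $C_R$ may also depend on $R$. Neither depends on $N$, $\varepsilon$ or $\delta$.

## 2. Definitions and main results

### 2.1. Definitions and main assumptions

For $z,z'\in(\mathbb R^k)^N$ and a continuous path $\varphi:[0,T]\to(\mathbb R^n)^N$, set
$$
\langle z,z'\rangle=\frac1N\sum_i z^i\cdot z'^i,\qquad \|z\|^2=\langle z,z\rangle,\qquad \|\varphi\|_*^2=\frac1N\sum_i\sup_{t\le T}|\varphi^i_t|^2 .
$$
We write $\mathsf e(z)=\frac1N\sum_i\delta_{z^i}$ for the empirical measure and $\mathcal L_Z$ for the law of $Z$. For a separable Banach space $E$, the space $\mathcal P_1(E)$ carries the Wasserstein distance $\mathbb W_1$. The class $\mathrm{Lip}(\ell)$ consists of the path functionals $F$ with $|F|\le\ell$ that are $\ell$-Lipschitz for $\|\cdot\|_*$.

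Let $0<\varepsilon\le1$ and $0\le\delta\le1$. We consider the following system in $(\mathbb R^n)^N\times(\mathbb R^m)^N$, which is more general than (1.1):
$$
dX_t=b(X_t,Y_t)\,dt+\sqrt\delta\,\sigma\,dW^1_t,\qquad dY_t=\frac1\varepsilon f(X_t,Y_t)\,dt+\frac1{\sqrt\varepsilon}\,g\,dW^2_t. \tag{2.1}
$$
The initial value $(x_0,y_0)$ is deterministic. The constant matrices $\sigma$ and $g$ act on each particle, and $W^1,W^2$ are independent standard Brownian motions. We use the following conditions, with constants $K,\kappa>0$.

**(A1)** The map $b$ takes values in $\mathcal K:=\{v:\max_i|v^i|\le K\}$, the map $f$ is locally Lipschitz, and
$$
\|b(x,y)-b(x',y')\|\le K(\|x-x'\|+\|y-y'\|),\qquad \|f(x,y)-f(x',y)\|\le K\|x-x'\|.
$$
The Hilbert–Schmidt norms of $\sigma$ and $g$ are at most $K$, and $\|y_0\|\le K$.

**(A2)** $\langle f(x,y),y\rangle\le K-\kappa\|y\|^2$.

**(A3)** $\langle f(x,y)-f(x,y'),y-y'\rangle\le K\|g^*(y-y')\|^2-\kappa\|y-y'\|^2$.

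**(A3′)** $\langle f(x,y)-f(x,y'),y-y'\rangle\le-\kappa\|y-y'\|^2$.

**(A4)** For every $N$, $b^i(x,y)=\mathsf b(x^i,y^i,\mathsf e(x,y))$ and $f^i(x,y)=\mathsf f(x^i,y^i,\mathsf e(x,y))$, where $\mathsf b,\mathsf f$ are Lipschitz on $\mathbb R^n\times\mathbb R^m\times\mathcal P_1(\mathbb R^{n+m})$. The constants $K,\kappa$ do not depend on $N$, and $\mathsf e(x_0)\to\mu_0$ in $\mathcal P_1(\mathbb R^n)$.

**Remark 2.1.** (i) Condition (A3) implies a one-sided Lipschitz bound. Hence (2.1) and its controlled versions below can be solved pathwise and uniquely.

(ii) If $g$ is invertible, then (A3) is only a one-sided Lipschitz condition. For example, $f=-y+f_1(x,y)$ is allowed for every bounded Lipschitz interaction $f_1$, however strong. Condition (A3′) is the usual contractivity, and it implies (A3) for any $g$.

(iii) Kinetic dynamics are also covered. The system $dq=v\,ds$, $dv=(-q-2v+f_1(x,q))\,ds+dB$ satisfies (A2) and (A3) in the coordinates $(q,q+v)$, for every bounded Lipschitz $f_1$.

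### 2.2. Variational representation

For $F\in\mathrm{Lip}(\ell)$ define
$$
V(F):=-\frac\varepsilon N\log\mathbb E\exp\Big\{-\frac N\varepsilon F(X)\Big\}.
$$
The Boué–Dupuis formula [5, 7] gives
$$
V(F)=\inf_{u,h}\mathbb E\Big[\frac12\int_0^T(\|u_t\|^2+\|h_t\|^2)\,dt+F(X)\Big], \tag{2.2}
$$
where on the right $(X,Y)$ starts at $(x_0,y_0)$ and solves
$$
dX_t=\big(b(X_t,Y_t)+\sqrt\theta\,\sigma h_t\big)dt+\sqrt\delta\,\sigma\,dW^1_t,\qquad dY_t=\frac1\varepsilon\big(f(X_t,Y_t)+gu_t\big)dt+\frac1{\sqrt\varepsilon}\,g\,dW^2_t. \tag{2.3}
$$
The controls are progressively measurable and square integrable. The infimum is the same whether one uses the Brownian filtration or allows all filtered probability spaces.

In the fast time $s=t/\varepsilon$, the second equation takes the form
$$
dY_s=\big(f(\xi_s,Y_s)+gu_s\big)ds+g\,dB_s. \tag{2.4}
$$
We call a solution $(Y,u)$ a *controlled pair with parameter* $\xi$. The *frozen equation* is the case $\xi\equiv x$, $u=0$. For its solution started at $y$, put
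$$
w_S(x,p,y):=\frac1N\log\mathbb E\exp\Big\{N\int_0^S\langle p,b(x,Y_s)\rangle ds\Big\}.
$$
The same variational formula gives
$$
w_S(x,p,y)=\sup\,\mathbb E\int_0^S\Big(\langle p,b(x,Y_s)\rangle-\frac12\|u_s\|^2\Big)ds, \tag{2.5}
$$
where the supremum runs over controlled pairs with parameter $x$ started at $y$.

### 2.3. Main results

By Proposition 3.2, the limit $H_N(x,p):=\lim_{S\to\infty}w_S(x,p,y)/S$ exists and does not depend on $y$. Let
$$
L_N(x,v):=\sup_p\{\langle p,v\rangle-H_N(x,p)\}.
$$
An *admissible pair* $(v,h)$ consists of a measurable $v:[0,T]\to\mathcal K$ and a square integrable $h$. Its *path* is $\varphi_t=x_0+\int_0^t(v_s+\sqrt\theta\,\sigma h_s)\,ds$. Define
$$
I_N(\varphi):=\inf\int_0^T\Big(L_N(\varphi_t,v_t)+\frac12\|h_t\|^2\Big)dt,\qquad U(F):=\inf_\varphi\{F(\varphi)+I_N(\varphi)\}.
$$
The first infimum runs over admissible pairs with path $\varphi$, and $\inf\emptyset=\infty$.

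**Theorem 2.1.** (i) *Assume (A1)–(A3). For all $N,\varepsilon,\delta$ and all $F\in\mathrm{Lip}(\ell)$,*
$$
|V(F)-U(F)|\le C\big(\varepsilon^{1/3}+\delta^{1/2}\big).
$$
(ii) *The exponent $1/3$ is optimal. Take $K=5$, $\kappa=T=1$, $\ell=3$ and $\delta=0$. For every sufficiently small $\varepsilon$ there are $N$, a system satisfying (A1)–(A3), and $F\in\mathrm{Lip}(\ell)$ such that $V(F)-U(F)\ge\varepsilon^{1/3}/20$.*

**Theorem 2.2.** *Assume (A1), (A2) and (A3′), and put $\eta=\varepsilon+\delta$. For all $N,\varepsilon,\delta$, all $\lambda\in(0,1]$, every continuous path $\psi$ and every $G\in\mathrm{Lip}(\ell)$,*
$$
\left|-\frac{\eta}{N\lambda^2}\log\mathbb E\exp\Big\{-\frac{N\lambda^2}{\eta}G\Big(\frac{X-\psi}{\lambda}\Big)\Big\}-\inf_z\Big\{G(z)+\frac{\eta}{\varepsilon\lambda^2}I_N(\psi+\lambda z)\Big\}\right|\le C\Big(\frac{\sqrt\eta}{\lambda}+\varepsilon^{1/4}\Big).
$$

Take $\psi$ to be the averaged path and $\sqrt\eta\ll\lambda\ll1$. Then Theorem 2.2 reduces moderate deviations, in all three regimes and uniformly in $N$, to a deterministic minimization. In Regime 3 their speed is set by $\varepsilon$ rather than by $\delta$.

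We turn to (1.1). For $\mathbb R^n$-valued random variables $\xi\in L^1$ and $P\in L^2$, let
$$
w_S^\infty(\xi,P):=\sup_u\mathbb E\int_0^S\Big(P\cdot\mathsf b(\xi,Y_s,\mathcal L_{(\xi,Y_s)})-\frac12|u_s|^2\Big)ds,
$$
where
$$
dY_s=\big(\mathsf f(\xi,Y_s,\mathcal L_{(\xi,Y_s)})+gu_s\big)ds+g\,dB_s,\qquad Y_0=0. \tag{2.6}
$$
The supremum is over all filtered spaces on which $(\xi,P)$ has the given law and is $\mathcal F_0$-measurable. By Lemma 5.2, the limit $H_\infty(\xi,P):=\lim_{S\to\infty}w_S^\infty(\xi,P)/S$ exists. For a random variable $v$ with $|v|\le K$, set
$$
L_\infty(\xi,v):=\sup_{P\in L^2}\{\mathbb E[P\cdot v]-H_\infty(\xi,P)\},
$$
where $P$ may be defined on an extension of the probability space.

An *admissible triple* $(\xi,v,h)$ consists of a random variable $\xi\sim\mu_0$ and measurable processes with $|v_t|\le K$ and $\mathbb E\int_0^T|h_t|^2dt<\infty$. On $\mathcal E:=\mathcal P_1(C([0,T];\mathbb R^n))$ define the following infima over admissible triples:
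$$
I_{\bar\theta}(Q):=\inf\Big\{\int_0^T\Big(L_\infty(\varphi_t,v_t)+\frac12\mathbb E|h_t|^2\Big)dt\ :\ \varphi=\xi+\int_0^\cdot\big(v+\sqrt{\bar\theta}\,\sigma h\big)ds\sim Q\Big\},
$$
$$
\bar I(Q):=\inf\Big\{\frac12\mathbb E\int_0^T|h_t|^2dt\ :\ \varphi=\xi+\int_0^\cdot(v+\sigma h)\,ds\sim Q,\ \ L_\infty(\varphi_t,v_t)=0\ \text{for a.e. }t\Big\}.
$$

**Theorem 2.3.** *Assume (A1)–(A4). Let $N\to\infty$, with $\varepsilon=\varepsilon_N\to0$ and $\delta=\delta_N\to0$ at arbitrary rates. Let $\mathsf e(X)=\frac1N\sum_i\delta_{X^i}$ be the empirical measure of the slow trajectories of (1.1).*

(i) *(Regimes 2 and 3.) If $\delta/\varepsilon\to\bar\theta\in[0,\infty)$, then $\mathsf e(X)$ satisfies the LDP in $\mathcal E$ with speed $N/\varepsilon$ and good rate function $I_{\bar\theta}$.*

(ii) *(Regime 1.) If $\delta/\varepsilon\to\infty$ and (A3′) holds, then $\mathsf e(X)$ satisfies the LDP in $\mathcal E$ with speed $N/\delta$ and good rate function $\bar I$.*

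**Remark 2.2.** Let $\tilde Y$ be a square integrable stationary solution of the equation in (2.6) with $u=0$, and let $v=\mathbb E[\mathsf b(\xi,\tilde Y_0,\mathcal L_{(\xi,\tilde Y_0)})\mid\xi]$. Take $\tilde Y$ conditionally independent of $P$ given $\xi$, and track it with the feedback of Lemma 3.1. This gives $H_\infty(\xi,P)\ge\mathbb E[P\cdot v]$, so $L_\infty(\xi,v)=0$. Thus every fast phase, stable or not, has zero cost. This explains why part (i) needs no rule for selecting a phase.

## 3. Preliminaries

We assume (A1)–(A3) from now on.

### 3.1. A priori estimates

**Lemma 3.1.** (i) *There is $C_0=C_0(K,\kappa)$ such that, for every controlled pair, $\varrho(s):=\mathbb E\|Y_s\|^2$ satisfies*
$$
\varrho'(s)\le-\kappa\varrho(s)+C_0(1+\mathbb E\|u_s\|^2)\quad\text{a.e.} \tag{3.1}
$$
(ii) *Let $(\tilde Y,\tilde u)$ be a controlled pair with parameter $\tilde\xi$. Let $Y$ solve (2.4) with the same $B$, with parameter $\xi$, and with the feedback $u=\tilde u-Kg^*(Y-\tilde Y)$. Then $D=\|Y-\tilde Y\|$ satisfies*
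$$
D_s\le e^{-\kappa s}D_0+K\int_0^se^{-\kappa(s-r)}\|\xi_r-\tilde\xi_r\|\,dr,\qquad \|u\|^2\le\|\tilde u\|^2+C(\|\tilde u\|D+D^2). \tag{3.2}
$$
*In this situation we say that $Y$ tracks $\tilde Y$.*

(iii) *Under (A3′), any two controlled pairs with the same $B$ satisfy the first bound in (3.2), with $\|\xi_r-\tilde\xi_r\|+\|u_r-\tilde u_r\|$ in the integrand.*

*Proof.* Part (i) follows from Itô's formula, (A2), and $2\langle Y,gu\rangle\le\kappa\|Y\|^2+K^2\|u\|^2/\kappa$. In (ii) the noise cancels, and (A1), (A3) give $\frac12(D^2)'\le-\kappa D^2+K\|\xi-\tilde\xi\|D$. Part (iii) follows in the same way from (A3′). ∎

### 3.2. The frozen equation

The next proposition is our substitute for ergodicity.

**Proposition 3.2.** *The supremum in (2.5) is attained by a pair, which we call optimal. The limit $H_N(x,p)$ exists and does not depend on $y$. It is convex in $p$, and $|H_N(x,p)|\le K\|p\|$. For $\|p\|\le R$ and $S\ge0$,*
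$$
|w_S(x,p,y)-SH_N(x,p)|\le C_R(1+\|y\|^2),\qquad |H_N(x,p)-H_N(x',p)|\le C_R\|x-x'\|. \tag{3.3}
$$
*The optimal pair started at $0$ satisfies*
$$
\mathbb E\|Y_S\|^2+\mathbb E\int_0^Se^{-\kappa s}\|u_s\|^2ds\le C_R. \tag{3.4}
$$

*Proof.* Fix $x,p$ and omit them from the notation. Put $r(y)=\langle p,b(x,y)\rangle$ and $A=KR$. Then $|r|\le A$, the function $r$ is $A$-Lipschitz, $w_S$ is continuous, and $|w_S-w_{S'}|\le A|S-S'|$.

**Step 1: the optimal pair.** Tilt Wiener measure by $\exp\{N\int_0^Sr(Y_s)ds-Nw_S(y)\}$. By the Markov property, the density on $\mathcal F_t$ is
$$
\exp\Big\{N\Big[\int_0^tr(Y_s)ds+w_{S-t}(Y_t)-w_S(y)\Big]\Big\}.
$$
It is bounded above and away from zero, so it is the stochastic exponential of some $u$. By Girsanov's theorem, $(Y,u)$ is a controlled pair under the tilted measure. Put $e(t)=\mathbb E\int_0^t\|u_s\|^2ds$. Taking the expectation of the logarithm of the density gives
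$$
w_S(y)=\mathbb E\Big[\int_0^tr(Y_s)ds+w_{S-t}(Y_t)\Big]-\frac{e(t)}2,\qquad 0\le t\le S. \tag{3.5}
$$
The case $t=S$ shows that the pair is optimal. Comparing the times $t$ and $S$ gives $e(S)-e(t)\le4A(S-t)$. Integrating (3.1) and then integrating by parts, we obtain $\mathbb E\|Y_S\|^2\le\|y\|^2+C_R$.

The Markov property and Jensen's inequality also give
$$
w_{S+S'}(0)\ge w_S(0)+\mathbb E\,w_{S'}(Y_S), \tag{3.6}
$$
where $Y$ is the optimal process from $0$ with horizon $S$.

**Step 2: dependence on the initial point.** Let $\beta=1/(4C_0)$. For a controlled pair set
$$
\Gamma(t)=\mathbb E\Big[\int_0^t\Big(r(Y_s)-\frac12\|u_s\|^2\Big)ds+\beta\|Y_t\|^2\Big].
$$
By (3.1),
$$
\Gamma'(t)\le A+\tfrac14-\beta\kappa\varrho(t)-\tfrac14\mathbb E\|u_t\|^2. \tag{3.7}
$$
Let $a_S=\max_y\{w_S(y)-\beta\|y\|^2\}$, and let $y_*$ be a maximizer. For the optimal pair from $y$, (3.5) gives $w_S(y)\le\Gamma(t)+a_{S-t}\le\Gamma(t)+a_S+At$. Hence
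$$
\beta\kappa\int_0^t\varrho(s)\,ds+\frac{e(t)}4\le\Big(2A+\frac14\Big)t+\big[a_S+\beta\|y\|^2-w_S(y)\big]. \tag{3.8}
$$
For $y=y_*$ the bracket vanishes, so $e(t)\le C_Rt$. Dividing by $t$ and letting $t\downarrow0$ gives $\|y_*\|^2\le\varrho_0:=(2A+\frac14)/(\beta\kappa)$.

Now start from any $y$ and track the optimal process from $y_*$. Then $D_s\le e^{-\kappa s}\|y-y_*\|$. By (3.2) and $e(t)\le C_Rt$, the payoff in (2.5) drops by at most $C_R(1+\|y\|^2)$. Therefore
$$
a_S-C_R(1+\|y\|^2)\le w_S(y)\le a_S+\beta\|y\|^2. \tag{3.9}
$$
Inserting this into (3.8) with $y=0$ gives $e(t)\le C_R(1+t)$. Together with Step 1, this proves (3.4).

**Step 3: approximate additivity.** By (3.4), (3.6) and (3.9),
$$
w_{S+S'}(0)\ge w_S(0)+w_{S'}(0)-C_R.
$$
For the converse, take the optimal pair from $0$ with horizon $S+S'$. By (3.5), $w_{S+S'}(0)\le\Gamma(S)+a_{S'}$. Let $t_0$ be the last time in $[0,S]$ at which $\varrho\le\varrho_0$. By (3.7), $\Gamma'\le-A$ on $(t_0,S]$. Thus
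$$
\Gamma(S)\le\Gamma(t_0)-A(S-t_0)\le w_{t_0}(0)+\beta\varrho_0-A(S-t_0)\le w_S(0)+\beta\varrho_0.
$$
We have shown that $|w_{S+S'}(0)-w_S(0)-w_{S'}(0)|\le C_R$. By Fekete's lemma the limit $H_N$ exists, and $|w_S(0)-SH_N|\le C_R$. With (3.9), this is the first bound in (3.3). Convexity and the bound $K\|p\|$ are inherited from $w_S$.

**Step 4: dependence on $x$.** Track the optimal process for $x$ using the parameter $x'$ and the same initial point. Then $D\le K\|x-x'\|/\kappa$. Since $e(S)\le4AS$, we get
$$
H_N(x',p)\ge H_N(x,p)-C_R(\|x-x'\|+\|x-x'\|^2).
$$
Subdividing the segment from $x$ to $x'$ removes the quadratic term. ∎

### 3.3. The contractive case

Under (A3′), Lemma 3.1 shows that the frozen equation has a unique invariant measure $\nu^x$, with second moment at most $C$. It also shows that $\bar b(x):=\int b(x,y)\,\nu^x(dy)$ is $C$-Lipschitz.

**Lemma 3.3.** *Assume (A3′). Optimal pairs satisfy $\mathbb E\|u_s\|^2\le C\|p\|^2$ for a.e. $s$. Moreover,*
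$$
|w_S(x,p,y)-SH_N(x,p)|\le C\|p\|(1+\|p\|+\|y\|),\qquad |H_N(x,p)-H_N(x',p)|\le C\|p\|\|x-x'\|, \tag{3.10}
$$
$$
0\le H_N(x,p)-\langle p,\bar b(x)\rangle\le C\|p\|^2. \tag{3.11}
$$
*For every $x$, every controlled pair started at $y$ with parameter $\xi$ satisfies*
$$
\mathbb E\Big\|\int_0^S\big(b(\xi_s,Y_s)-\bar b(x)\big)ds\Big\|^2\le C(1+S+\|y\|^2)+CS\,\mathbb E\int_0^S\big(\|u_s\|^2+\|\xi_s-x\|^2\big)ds. \tag{3.12}
$$

*Proof.* We use Lemma 3.1(iii) throughout. Switching a control off on an interval $J$ changes $\int\langle p,b\rangle\,ds$ by at most $C\|p\|\int_J\|u\|\,ds$. For an optimal pair this forces $\mathbb E\int_J\|u\|^2\le C\|p\|\,\mathbb E\int_J\|u\|$, which proves the first claim. Switching the control off entirely gives the upper bound in (3.11), and the choice $u=0$ gives the lower bound.

Using one control for two sets of data gives
$$
|w_S(x,p,y)-w_S(x',p,y')|\le C\|p\|(\|y-y'\|+S\|x-x'\|).
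$$
By (3.1), optimal processes from $0$ satisfy $\mathbb E\|Y_t\|\le C(1+\|p\|)$ at all times. Hence (3.5) and (3.6) show that $S\mapsto w_S(x,p,0)$ is additive up to $C\|p\|(1+\|p\|)$. This proves (3.10).

For (3.12), compare $Y$ with the stationary frozen solution $Y^*$ driven by the same noise. We have
$$
\int_0^S\|Y-Y^*\|\,ds\le C\|y-Y^*_0\|+C\int_0^S(\|u\|+\|\xi-x\|)\,ds.
$$
The covariance of $b(x,Y^*_s)$ and $b(x,Y^*_{s+r})$ for the inner product $\langle\cdot,\cdot\rangle$ is at most $Ce^{-\kappa r}$. So $Y^*$ contributes at most $CS$. ∎

## 4. Proofs of Theorems 2.1(i) and 2.2

For $R>0$ define the penalized Lagrangian
$$
L_N^R(x,v):=\sup_{\|p\|\le R}\{\langle p,v\rangle-H_N(x,p)\}.
$$
For $v\in\mathcal K$ it takes values in $[0,2KR]$. It is convex and $R$-Lipschitz in $v$, and $C_R$-Lipschitz in $x$. It increases to $L_N$ as $R\to\infty$. Let $U^R(F)$ be defined like $U(F)$, with $L_N^R$ in place of $L_N$.

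Fix $F\in\mathrm{Lip}(\ell)$, omit it from the notation, and put
$$
\varpi=\varepsilon^{1/3}+\delta^{1/2},\qquad M=\lceil\varepsilon^{-2/3}\rceil,\qquad \Delta=T/M,\qquad S=\Delta/\varepsilon.
$$
Then $S\ge T/2$ and $\sqrt\Delta+S^{-1}+\sqrt\theta\,\Delta\le C\varpi$.

Given a partition $(t_k)$ of mesh at most $2\Delta$, let $\tau(t)$ be the last partition point not exceeding $t$. The path of an admissible pair satisfies
$$
\int_0^T\|\varphi_t-\varphi_{\tau(t)}\|^2dt\le C\Delta^2\Big(1+\theta\int_0^T\|h_t\|^2dt\Big). \tag{4.1}
$$

### 4.1. Laplace principle lower bound

**Proposition 4.1.** *For every $R>0$, $U^R\le V+C_R\varpi$.*

*Proof.* **Step 1: the partition.** Choose controls on Wiener space that are $\varpi$-optimal in (2.2). Then $\mathbb E\int_0^T(\|u\|^2+\|h\|^2)dt\le C$, and (3.1) gives $\int_0^T\mathbb E\|Y_t\|^2dt\le C$.

For $1\le k\le M$ choose $t_k\in((k-1)\Delta,k\Delta)$ at which $\mathbb E\|Y_t\|^2$ is at most its average over that interval. Put $t_0=0$ and $t_{M+1}=T$. Then
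$$
\sum_{k=0}^M\big(1+\mathbb E\|Y_{t_k}\|^2\big)\le C/\Delta. \tag{4.2}
$$

**Step 2: a random admissible pair.** Let $J_k=[t_k,t_{k+1})$, and let $\mathbb E_k$ denote conditional expectation given $\mathcal F_{t_k}$. On $J_k$ set
$$
v_t=v_k:=|J_k|^{-1}\,\mathbb E_k\int_{J_k}b(X_s,Y_s)\,ds.
$$
Almost surely $(v,h)$ is admissible. Its path $\varphi$ satisfies
$$
X_t-\varphi_t=\int_0^t\big(b(X_s,Y_s)-v_s\big)ds+\sqrt\delta\,\sigma W^1_t.
$$
At the partition points the integral is a martingale. On each block, each particle's component of it varies by at most $4K\Delta$. Apply Doob's inequality to each particle and use (4.1). With $d_t:=\|X_t-\varphi_{\tau(t)}\|$, we obtain
$$
\mathbb E\|X-\varphi\|_*^2+\mathbb E\int_0^T\big(d_t^2+\|\varphi_t-\varphi_{\tau(t)}\|^2\big)dt\le C\varpi^2. \tag{4.3}
$$

**Step 3: the cost of a block.** On $J_k$, let $\hat Y$ start at $Y_{t_k}$ and track $Y$, with the $\mathcal F_{t_k}$-measurable parameter $\varphi_{t_k}$. Let $\hat u$ be its control, and put $D=\|\hat Y-Y\|$. By (3.2) and Young's convolution inequality, $\int_{J_k}D^2\le C\int_{J_k}d^2$.

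For $\|p\|\le R$, apply (2.5) conditionally on $\mathcal F_{t_k}$, and then (3.3):
$$
\mathbb E_k\int_{J_k}\Big(\langle p,b(\varphi_{t_k},\hat Y)\rangle-\frac12\|\hat u\|^2\Big)dt\le|J_k|H_N(\varphi_{t_k},p)+C_R\,\varepsilon(1+\|Y_{t_k}\|^2).
$$
Use (A1) and (3.2) to return to $(X,Y,u)$, and take the supremum over a countable dense set of $p$. This gives
$$
|J_k|L_N^R(\varphi_{t_k},v_k)\le\mathbb E_k\int_{J_k}\Big(\frac12\|u\|^2+C_R\big(d+D+\|u\|D+D^2\big)\Big)dt+C_R\,\varepsilon(1+\|Y_{t_k}\|^2). \tag{4.4}
$$
Sum over $k$ and take expectations. By (4.2), (4.3) and the Lipschitz continuity of $L_N^R$ in $x$,
$$
\mathbb E\int_0^TL_N^R(\varphi_t,v_t)\,dt\le\frac12\mathbb E\int_0^T\|u_t\|^2dt+C_R\varpi.
$$
Also $\mathbb EF(\varphi)\le\mathbb EF(X)+C\varpi$. Finally, $U^R\le F(\varphi)+\int_0^T(L_N^R(\varphi,v)+\frac12\|h\|^2)\,dt$ almost surely. Taking expectations proves the claim. ∎

The quantity $U^R$ depends on $(\varepsilon,\delta)$ only through $\theta$. Letting $\varepsilon\to0$ with $\theta$ fixed in Proposition 4.1 therefore shows that
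$$
\inf F\le U^R\le\sup F. \tag{4.5}
$$

### 4.2. Laplace principle upper bound

**Proposition 4.2.** *There is $R_0=R_0(K,\kappa,T,\ell)$ such that $V\le U^{R_0}+C\varpi$.*

*Proof.* Let $R>0$; we fix its value at the end. Take an admissible pair $(v,h)$, with path $\varphi$, that is $\varpi$-optimal for $U^R$. By (4.5), its penalized action is at most $2\ell+2$. Now let $t_k=k\Delta$, $J_k=[t_k,t_{k+1})$ and $x_k=\varphi_{t_k}$. Let $v_k$ be the average of $v$ over $J_k$.

**Step 1: choice of the blocks.** Let $p_k$ maximize $\langle p,v_k\rangle-w_S(x_k,p,0)/S$ over $\|p\|\le R$. Let $(\tilde Y^k,\tilde u^k)$ be the optimal pair for $(x_k,p_k)$ from $0$ with horizon $S$. Set
$$
\hat v_k=\frac1S\,\mathbb E\int_0^Sb(x_k,\tilde Y^k_s)\,ds,\qquad c_k=\frac1{2S}\,\mathbb E\int_0^S\|\tilde u^k_s\|^2ds.
$$
The gradient of $w_S(x_k,\cdot,0)/S$ at $p_k$ is $\hat v_k$, and its value there is $\langle p_k,\hat v_k\rangle-c_k$. The first-order condition on the ball gives $\langle p_k,v_k-\hat v_k\rangle=R\|v_k-\hat v_k\|$. Hence, by (3.3),
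$$
c_k+R\|v_k-\hat v_k\|=\langle p_k,v_k\rangle-\frac{w_S(x_k,p_k,0)}S\le L_N^R(x_k,v_k)+\frac{C_R}S.
$$
Put $\mathfrak c=\Delta\sum_kc_k$ and $\mathfrak r=\Delta\sum_k\|v_k-\hat v_k\|$. Jensen's inequality and (4.1) give
$$
\mathfrak c+R\,\mathfrak r\le\int_0^TL_N^R(\varphi_t,v_t)\,dt+C_R\varpi. \tag{4.6}
$$
We may assume that the last term is at most $1$, since otherwise the claim follows from $V-U^R\le2\ell$. Then $\mathfrak c\le2\ell+3$. Also $\mathfrak r\le2KT$. Both bounds are independent of $R$.

**Step 2: the controls.** Take the blocks independent, rescale them to slow time, and concatenate them. This gives a Brownian motion $W^2$ and processes $(\tilde Y,\tilde u)$, where $\tilde Y$ is reset to $0$ at each $t_k$. Take $W^1$ independent of them. Let $(X,Y)$ solve (2.3) with the controls $h$ and $u=\tilde u-Kg^*(Y-\tilde Y)$.

Put $D=\|Y-\tilde Y\|$ and $d_t=\|X_t-\varphi_{\tau(t)}\|$. At $t_k$ the process $D$ increases by at most $\|\tilde Y^{k-1}_S\|$. So (3.2) gives $D\le D'+D''$, where for $t\in J_k$
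$$
D'_t=e^{-\kappa(t-t_k)/\varepsilon}Z_k,\qquad D''_t=\frac K\varepsilon\int_0^te^{-\kappa(t-s)/\varepsilon}d_s\,ds,
$$
$$
Z_k=e^{-\kappa Sk}\|y_0\|+\sum_{j=1}^ke^{-\kappa S(k-j)}\|\tilde Y^{j-1}_S\|.
$$
By (3.4), $\mathbb EZ_k^2\le C_R$. Using (3.4) once more, each block contributes at most $C_R\varepsilon$ to each of the following quantities. Hence
$$
\Big(\mathbb E\Big(\int_0^TD'\,dt\Big)^2\Big)^{1/2}+\mathbb E\int_0^T\big((D')^2+\|\tilde u\|D'\big)dt\le\frac{C_R}S. \tag{4.7}
$$
By Young's inequality, $\int_0^t(D'')^j\le C\int_0^td^{\,j}$ for $j=1,2$ and all $t$.

**Step 3: the slow path.** Write $\hat v_s=\hat v_k$ for $s\in J_k$. Then
$$
\begin{aligned}
X_t-\varphi_t={}&\int_0^t\big(b(X_s,Y_s)-b(\varphi_{\tau(s)},\tilde Y_s)\big)ds+\int_0^t\big(b(\varphi_{\tau(s)},\tilde Y_s)-\hat v_s\big)ds\\
&+\int_0^t(\hat v_s-v_s)\,ds+\sqrt\delta\,\sigma W^1_t .
\end{aligned}
$$
We estimate the three integrals in the norm $\|\cdot\|_*$.

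- On $[0,t]$, the first is at most $K\int_0^t(d+D)\le C\int_0^td+K\int_0^TD'$.
- At the partition points, the second is a sum of independent centred terms whose entries are at most $2K\Delta$. By Doob's inequality, its norm is at most $C\sqrt\Delta$ in $L^2(\Omega)$.
- The third is at most $\mathfrak r+2K\Delta$.

Since $d_s\le\|X_s-\varphi_s\|+\|\varphi_s-\varphi_{\tau(s)}\|$, Gronwall's lemma together with (4.1) and (4.7) gives
$$
\big(\mathbb E\|X-\varphi\|_*^2\big)^{1/2}+\Big(\mathbb E\int_0^T(D'')^2dt\Big)^{1/2}\le C\,\mathfrak r+C_R\varpi. \tag{4.8}
$$
The constant in front of $\mathfrak r$ does not depend on $R$.

**Step 4: the cost.** By (3.2), (4.7), (4.8) and the Cauchy–Schwarz inequality,
$$
\frac12\mathbb E\int_0^T\|u\|^2dt\le\mathfrak c+\frac{C_R}S+C\sqrt{\mathfrak c}\,(C\mathfrak r+C_R\varpi)+C(C\mathfrak r+C_R\varpi)^2.
$$
Insert these controls into (2.2), and use (4.8) and the bounds on $\mathfrak c$ and $\mathfrak r$ from Step 1. We find
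$$
V\le F(\varphi)+\frac12\int_0^T\|h\|^2dt+\mathfrak c+C_1\mathfrak r+C_R\varpi,
$$
where $C_1>0$ is independent of $R$. Choose $R=R_0:=C_1$ and apply (4.6). ∎

### 4.3. Proof of Theorem 2.1(i)

It remains to show that the penalization is exact:
$$
U=U^{R_0}. \tag{4.9}
$$
Fix $N$ and $\theta$, and let $\varepsilon\to0$. For $R\ge R_0$, Propositions 4.1 and 4.2 give
$$
U^R\le\liminf V\le U^{R_0}\le U^R.
$$
So $U^R=U^{R_0}$ for all $R\ge R_0$.

Now take $1/R$-optimal pairs for $U^R$, and let $R\to\infty$. They are bounded in $L^2$. Along a subsequence they converge weakly to an admissible pair $(v,h)$, and their paths converge uniformly to its path $\varphi$. For each fixed $R'$, the function $L_N^{R'}$ is convex in $v$ and Lipschitz in $x$. Weak lower semicontinuity therefore gives
$$
F(\varphi)+\int_0^T\Big(L_N^{R'}(\varphi,v)+\frac12\|h\|^2\Big)dt\le U^{R_0}.
$$
Letting $R'\to\infty$ gives $U\le U^{R_0}$, and the reverse inequality is clear. The theorem now follows from Propositions 4.1 and 4.2. ∎

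### 4.4. Proof of Theorem 2.2

Put $\alpha=\varepsilon\lambda/\eta$ and $\mathfrak m=\alpha\lambda$, so that $\alpha^2\le\mathfrak m\le1$. The functional $F=\mathfrak m\,G((\cdot-\psi)/\lambda)$ is $\alpha\ell$-Lipschitz and bounded by $\mathfrak m\ell$. We show that every functional with these two properties satisfies
$$
|V-U|\le C\alpha\varpi',\qquad \varpi':=\sqrt\eta+\sqrt{\mathfrak m}\,\varepsilon^{1/4}. \tag{4.10}
$$
Dividing by $\mathfrak m$ then gives the theorem.

We repeat the two constructions above with the following changes.

- We take $M=\lceil\varepsilon^{-1/2}\rceil$, so that $\Delta+S^{-1}+\sqrt\theta\,\Delta\le C\sqrt\eta$.
- We take $R=R_1\alpha$, with $R_1$ fixed below. By (3.10), $L_N^R$ is $CR$-Lipschitz in $x$.
- We track without feedback, keeping the control unchanged, as Lemma 3.1(iii) permits.
- We choose near-optimizers within $\min(\mathfrak m,\alpha\varpi')$.

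*Lower bound.* The controls now satisfy $\mathbb E\int(\|u\|^2+\|h\|^2)\le C\mathfrak m$. Apply (3.12) conditionally, with $x=X_{t_k}$. The conditional second moment of the $k$-th martingale increment in Step 2 of Proposition 4.1 is then at most
$$
C\varepsilon^2(1+\|Y_{t_k}\|^2)+C\varepsilon\Delta+C\Delta\,\mathbb E_k\int_{J_k}\big(\|u_t\|^2+\|X_t-X_{t_k}\|^2\big)dt.
$$
Moreover, $\mathbb E\int_0^T\|X_t-X_{\tau(t)}\|^2dt\le C(\Delta^2+\delta\Delta+\theta\Delta^2)\le C\eta$. By (4.2), the expectations of these bounds sum to at most $C(\eta+\Delta\mathfrak m)$. So (4.3) holds with $\varpi'$ in place of $\varpi$.

Since $\hat u=u$, (3.10) replaces (4.4) by
$$
|J_k|L_N^R(\varphi_{t_k},v_k)\le\mathbb E_k\int_{J_k}\Big(\frac12\|u\|^2+CR(d+D)\Big)dt+CR(1+R)\,\varepsilon(1+\|Y_{t_k}\|).
$$
Summing as before gives $U^R\le V+C_{R_1}\alpha\varpi'$.

*Upper bound.* By (3.10), the error term in (4.6) is now $C_{R_1}\alpha\varpi'$. Since $u=\tilde u$, the fast control costs exactly $\mathfrak c$. By Lemma 3.3, $\mathbb E\|\tilde u\|^2\le CR^2$. So (3.12) shows that the independent terms in Step 3 of Proposition 4.2 have total variance at most $C(\varepsilon+\Delta R^2)\le C_{R_1}\varpi'^2$. Also $\int_0^TD'\,dt$ is at most $C_{R_1}/S$ in $L^2(\Omega)$. Therefore (4.8) holds with right side $C\mathfrak r+C_{R_1}\varpi'$, and
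$$
V\le F(\varphi)+\frac12\int_0^T\|h\|^2dt+\mathfrak c+C_2\alpha\,\mathfrak r+C_{R_1}\alpha\varpi',
$$
where $C_2$ is independent of $R_1$. Choosing $R_1=C_2$ gives $V\le U^R+C\alpha\varpi'$.

Finally, let $\varepsilon\to0$ with $N,\theta,F,\alpha,\mathfrak m$ fixed. The two bounds give $V\to U^R$, while Theorem 2.1(i) gives $V\to U$. Hence $U^R=U$, and (4.10) follows. ∎

## 5. Proof of Theorem 2.3

We assume (A4) in this section. All convergence of measures is in $\mathbb W_1$.

### 5.1. Convergence of the Lagrangians

**Lemma 5.1.** *Let $Z\in L^1$ and $Z'\in L^2$ take values in separable Banach spaces, and suppose that $\mathsf e(z^N)\to\mathcal L_Z$. Then there are $z'^N$, with entries in the support of $Z'$, such that $\mathsf e(z^N,z'^N)\to\mathcal L_{(Z,Z')}$. Moreover, the empirical second moment of $z'^N$, or of any fixed component of it, converges to the corresponding moment of $Z'$.*

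*Proof.* Fix a realization of i.i.d. copies $(Z_i,Z_i')$ for which the law of large numbers holds for the empirical measures and for these second moments. Then $\mathbb W_1(\mathsf e(z^N),\mathsf e((Z_i)_{i\le N}))\to0$. This distance is attained by a permutation $\pi$. Set $z'^{N,i}=Z'_{\pi(i)}$. ∎

Let $L_\infty^R$ be defined like $L_\infty$, with the supremum restricted to $\mathbb E|P|^2\le R^2$.

**Lemma 5.2.** (i) *The limit $H_\infty$ exists. If $\mathsf e(x^N,p^N)\to\mathcal L_{(\xi,P)}$ and $\sup_N\|p^N\|<\infty$, then $H_N(x^N,p^N)\to H_\infty(\xi,P)$.*

(ii) *If $v^N\in\mathcal K$ and $\mathsf e(x^N,v^N)\to\mathcal L_{(\xi,v)}$, then $L_N^R(x^N,v^N)\to L_\infty^R(\xi,v)$.*

*Both statements also hold along subsequences of $N$.*

*Proof.* (i) Fix $S$. Let $\gamma$ be the law of an integrable triple $(\xi,P,\omega)$, where $\omega$ is a continuous path on $[0,S]$. Following the pathwise approach of [10], solve
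$$
Y_s=\int_0^s\mathsf f(\xi,Y_r,\mathcal L_{(\xi,Y_r)})\,dr+g\omega_s
$$
by Picard iteration, and put
$$
\Psi(\gamma)=\mathbb E\int_0^SP\cdot\mathsf b(\xi,Y_s,\mathcal L_{(\xi,Y_s)})\,ds.
$$
For any coupling of two inputs, Gronwall's lemma gives
$$
\mathbb E\sup_s|Y_s-Y'_s|\le C_S\,\mathbb E\Big(|\xi-\xi'|+\sup_s|\omega_s-\omega'_s|\Big).
$$
Since $\mathsf b$ is bounded and Lipschitz, $\Psi$ is continuous for $\mathbb W_1$. Also $|\Psi|\le KS\,\mathbb E|P|$.

Let $\gamma^N=\mathsf e(x^N,p^N,B)$, where $B=(B^1,\dots,B^N)$ consists of independent Brownian motions. With the input $\gamma^N$, the equation above is the frozen particle system. Hence
$$
w_S(x^N,p^N,0)=\frac1N\log\mathbb E\,e^{N\Psi(\gamma^N)}.
$$
We use Sanov's theorem with deterministic labels [11, Theorem 3.5]. It says that $\gamma^N$ satisfies the LDP at speed $N$ in the weak topology. The rate is the relative entropy $\mathrm{Ent}(\gamma\mid\mathcal L_{(\xi,P)}\otimes\mathrm{Wiener})$ if $\gamma$ has first marginal $\mathcal L_{(\xi,P)}$, and it is $\infty$ otherwise.

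The labels converge in $\mathbb W_1$, and $\sup_s|B^i_s|^2$ has an exponential moment. So $\gamma^N$ is exponentially tight for $\mathbb W_1$, and the LDP holds in that topology [13, Corollary 4.2.6]. By Varadhan's lemma,
$$
w_S(x^N,p^N,0)\longrightarrow\sup_\gamma\{\Psi(\gamma)-\mathrm{Ent}(\gamma\mid\mathcal L_{(\xi,P)}\otimes\mathrm{Wiener})\},
$$
where $\gamma$ ranges over laws with that marginal. By Föllmer's representation [18], this entropy is the least value of $\frac12\mathbb E\int|u|^2$ among controls with $(\xi,P,B+\int u)\sim\gamma$. So the limit equals $w_S^\infty(\xi,P)$.

If $\|p^N\|\le R$, then (3.3) gives
$$
\limsup_N\big|H_N(x^N,p^N)-w_S^\infty(\xi,P)/S\big|\le C_R/S\qquad\text{for every }S.
$$
Hence both $H_N(x^N,p^N)$ and $w_S^\infty/S$ converge, and their limits agree. Every $(\xi,P)\in L^1\times L^2$ arises in this way, by sampling.

(ii) Let $p^N$ attain the supremum in $L_N^R(x^N,v^N)$. Since $\|p^N\|\le R$, every subsequence has a further subsequence along which $\mathsf e(x^N,v^N,p^N)$ converges to some $\mathcal L_{(\xi,v,P)}$ with $\mathbb E|P|^2\le R^2$. As $v^N$ is bounded, $\langle p^N,v^N\rangle\to\mathbb E[P\cdot v]$. By (i), $\limsup L_N^R\le L_\infty^R$.

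Conversely, given $P$ with $\mathbb E|P|^2\le R^2$, construct $p^N$ by Lemma 5.1. Multiply it by $\min(1,R/\|p^N\|)$, which tends to $1$. By (i), $\liminf L_N^R\ge\mathbb E[P\cdot v]-H_\infty(\xi,P)$. ∎

By sampling, $L_\infty^R$ inherits the properties of $L_N^R$. It takes values in $[0,2KR]$, is convex in $v$, and is Lipschitz in $(\xi,v)$ for the $L^2$ norm. A diagonal argument shows that it is a $\mathbb W_1$-continuous function of $\mathcal L_{(\xi,v)}$.

### 5.2. Compactness and approximation

We regard an admissible pair for $N$ particles as a triple $(x_0^i,v^i,h^i)$ with $i$ chosen uniformly at random.

**Lemma 5.3.** *Let $(\xi^j,v^j,h^j)$ be a sequence of admissible triples, or of admissible pairs for $N_j\to\infty$ particles. Write $L_j^R$ for $L_\infty^R$ or $L_{N_j}^R$ accordingly. Suppose that $\sup_j\mathbb E\int|h^j|^2<\infty$, and let $\varphi^j=\xi^j+\int_0^\cdot(v^j+c_j\sigma h^j)$ with $c_j\to c<\infty$.*

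*Then there are a subsequence and an admissible triple $(\xi,v,h)$ such that $\varphi=\xi+\int_0^\cdot(v+c\sigma h)$ satisfies $\mathcal L_{\varphi^j}\to\mathcal L_\varphi$ and, for every $R$,*
$$
\mathbb E\int_0^T|h|^2\le\liminf_j\mathbb E\int_0^T|h^j|^2,\qquad \int_0^TL_\infty^R(\varphi_t,v_t)\,dt\le\liminf_j\int_0^TL_j^R(\varphi^j_t,v^j_t)\,dt.
$$

*Proof.* The laws of $(\xi^j,\int_0^\cdot v^j,\int_0^\cdot h^j)$ are tight by the Arzelà–Ascoli theorem, and they are uniformly integrable. So a subsequence converges in $\mathbb W_1$. The limit has the form $(\xi,\int_0^\cdot v,\int_0^\cdot h)$ with $|v|\le K$. The first inequality is the lower semicontinuity of the energy.

Take a uniform partition of mesh $\Delta$, and let $v^j_k$ be the block averages of $v^j$. By convexity and Lipschitz continuity,
$$
\Delta\sum_kL_j^R(\varphi^j_{t_k},v^j_k)\le\int_0^TL_j^R(\varphi^j_t,v^j_t)\,dt+C'\Delta,
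$$
where $C'$ is independent of $j$ and $\Delta$. By Lemma 5.2(ii), or by the continuity of $L_\infty^R$, the left side converges to $\Delta\sum_kL_\infty^R(\varphi_{t_k},v_k)$. As $\Delta\to0$, the block averages converge to $v$ in $L^2(\Omega\times[0,T])$. This gives the second inequality. ∎

Apply Lemma 5.3 to near-optimal triples and let $R\to\infty$. It follows that $I_{\bar\theta}$ and $\bar I$ have compact level sets.

**Lemma 5.4.** *Let $(\xi,v,h)$ be an admissible triple, let $c_N\to c$, and put $\varphi=\xi+\int_0^\cdot(v+c\sigma h)$. There are admissible pairs $(v^N,h^N)$ such that $\varphi^N=x_0+\int_0^\cdot(v^N+c_N\sigma h^N)$ satisfies $\mathsf e(\varphi^N)\to\mathcal L_\varphi$ and, for every $R$,*
$$
\int_0^T\|h^N\|^2\to\mathbb E\int_0^T|h|^2,\qquad \int_0^TL_N^R(\varphi^N_t,v^N_t)\,dt\to\int_0^TL_\infty^R(\varphi_t,v_t)\,dt.
$$

*Proof.* Apply Lemma 5.1 with $z^N=x_0$, $Z=\xi$ and $Z'=(v,h)\in L^2([0,T])$. This gives the first two convergences. It also gives
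$$
\int_0^T\mathbb W_1\big(\mathsf e(\varphi^N_t,v^N_t),\mathcal L_{(\varphi_t,v_t)}\big)dt\to0.
$$
Every subsequence has a further subsequence along which the integrand tends to zero for a.e. $t$. Lemma 5.2(ii) and bounded convergence finish the proof. ∎

### 5.3. Completion of the proof

The rate functions are good. By [15, Corollary 1.2.5], it therefore suffices to prove the Laplace limit for bounded Lipschitz $F:\mathcal E\to\mathbb R$. Since $\mathbb W_1(\mathsf e(\varphi),\mathsf e(\psi))\le\|\varphi-\psi\|_*$, the functionals $F\circ\mathsf e$ belong to $\mathrm{Lip}(\ell)$ for an $\ell$ independent of $N$.

**Regimes 2 and 3.** By Theorem 2.1, it suffices to show that $U_N:=U(F\circ\mathsf e)$ converges to $\inf(F+I_{\bar\theta})$.

Apply Lemma 5.3 to near-optimal pairs for $U_N$, along a subsequence realizing the lower limit. Using $L_N^R\le L_N$ and then letting $R\to\infty$, we get
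$$
\liminf U_N\ge\inf(F+I_{\bar\theta}).
$$
For the converse we use (4.9): $U_N=U_N^{R_0}$, where $R_0$ does not depend on $N$. For any admissible triple, Lemma 5.4 gives
$$
\limsup U_N\le F(\mathcal L_\varphi)+\int_0^T\Big(L_\infty^{R_0}(\varphi_t,v_t)+\frac12\mathbb E|h_t|^2\Big)dt.
$$
Since $L_\infty^{R_0}\le L_\infty$, this proves (i).

**Regime 1.** The speeds $N/\eta$ and $N/\delta$ are equivalent. Apply Theorem 2.2 with $\lambda=1$ and $\psi=0$, and rescale $h$. It then suffices to find the limit of
$$
\bar U_N=\inf\Big\{F(\mathsf e(\varphi))+(1+\theta)\int_0^TL_N(\varphi,v)\,dt+\frac{1+\theta}{2\theta}\int_0^T\|h\|^2dt\ :\ \varphi=x_0+\int_0^\cdot(v+\sigma h)\Big\}.
$$
By (3.11), there is $c>0$ independent of $N$ such that
$$
L_N(x,\bar b(x))=0,\qquad L_N^1(x,v)\ge c\|v-\bar b(x)\|^2\quad\text{for }v\in\mathcal K.
$$
In particular $\bar U_N\le\sup F$. Near-optimal pairs therefore satisfy $\int L_N\,dt\to0$, and Lemma 5.3 gives $\liminf\bar U_N\ge\inf(F+\bar I)$.

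Conversely, take a triple allowed in the definition of $\bar I$, and approximate it by Lemma 5.4. Then $\int L_N^1(\varphi^N,v^N)\,dt\to0$, so $\int\|v^N-\bar b(\varphi^N)\|^2dt\to0$. Let $\psi^N$ solve
$$
\dot\psi^N=\bar b(\psi^N)+\sigma h^N,\qquad \psi^N_0=x_0.
$$
The Lipschitz constant of $\bar b$ does not depend on $N$, so Gronwall's lemma gives $\|\psi^N-\varphi^N\|_*\to0$. The $L_N$ term vanishes along $\psi^N$. Hence
$$
\limsup\bar U_N\le F(\mathcal L_\varphi)+\frac12\mathbb E\int_0^T|h|^2dt,
$$
which proves (ii). ∎

**Conclusions and future work.** Large deviations in averaging do not require the fast system to mix uniformly in its size. It is enough that the fast system can be steered at bounded cost per particle. Three questions remain open here.

- The proofs use additive noise and a bounded slow drift. State-dependent noise appears to need bounds on the control of each individual particle.
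- We have not identified the mean-field limit in Regime 1 in the presence of phase transitions.
- We have not expanded the action in Theorem 2.2 to second order. Under smoothness assumptions this should give a quadratic rate function involving Lions derivatives.

## 6. Appendix

### 6.1. Proof of Theorem 2.1(ii)

The example offers the fast system many equally costly states that produce orthogonal velocities. Their average is small only if many of them are visited, and each visit has a price.

**The system.** Let $q=\lceil1/\varepsilon\rceil$, and let $N\ge q$ be a power of $2$. Take $q$ rows $e_1,\dots,e_q\in\{\pm1\}^N$ of a Hadamard matrix. They are orthonormal for $\langle\cdot,\cdot\rangle$. Let $m=1$, $n=2$, $f(x,y)=-y$, $g=1$, $\sigma=0$, and $x_0=y_0=0$.

Put $a(y)=(\langle y,e_k\rangle)_{k\le q}\in\mathbb R^q$. With $\iota_k$ the standard basis of $\mathbb R^q$, define
$$
\chi_k(a)=(1-4|a-\iota_k|)_+,\qquad \rho(a)=\min\Big\{1,\min_k|a-\iota_k|\Big\},
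$$
$$
b^i(x,y)=\Big(\sum_k\chi_k(a(y))\,e_k^i,\ 2\rho(a(y))\Big).
$$
The $\chi_k$ have disjoint supports, and $a$ is $1$-Lipschitz. So (A1)–(A3) hold with $K=5$ and $\kappa=1$. Let
$$
F(\varphi)=\min\{3,\|\varphi^{(1)}_1\|+\|\varphi^{(2)}_1\|\},
$$
where the superscripts denote the two slow coordinates.

**Upper bound on $U$.** The constant control $u=e_k$ in (2.5) gives
$$
H_N(x,p)\ge\langle p,(e_k,0)\rangle-\tfrac12-5\|p\|\sqrt{q/N}.
$$
Average over $k$, and put $\bar v=(q^{-1}\sum_ke_k,0)$. Then $L_N^R(x,\bar v)\le\frac12+5R\sqrt{q/N}$. The path $t\mapsto t\bar v$ has $F=q^{-1/2}\le\sqrt\varepsilon$. By (4.9),
$$
\limsup_{N\to\infty}U\le\tfrac12+\sqrt\varepsilon.
$$

**Lower bound on $V$.** The process $a_t=a(Y_t)$ solves $\varepsilon\,da=-a\,dt+\sqrt{\varepsilon/N}\,d\tilde B$, where $\tilde B$ is a standard Brownian motion in $\mathbb R^q$. Moreover,
$$
F(X)=\Big|\int_0^1\chi(a_t)\,dt\Big|+2\int_0^1\rho(a_t)\,dt,\qquad \chi=(\chi_k)_{k\le q}.
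$$
For fixed $\varepsilon$, Schilder's theorem and Varadhan's lemma give
$$
\lim_{N\to\infty}V=\inf_{a_0=0}\Big\{\Big|\int_0^1\chi(a)\,dt\Big|+\int_0^1\Big(2\rho(a)+\frac12|\varepsilon\dot a+a|^2\Big)dt\Big\}.
$$
Note that $\int_0^1a\cdot\dot a\,dt\ge0$ and $\frac12|a|^2+2\rho(a)\ge\frac12+\rho(a)$. So the expression in braces is at least
$$
\frac12+\mathcal G+\Big|\int_0^1\chi(a)\,dt\Big|,\qquad \mathcal G:=\int_0^1\Big(\frac{\varepsilon^2}2|\dot a|^2+\rho(a)\Big)dt.
$$
Let $j$ be the number of indices $k$ for which $\chi_k(a_t)>0$ at some time. For each such $k$, the path crosses the shell $\frac14<|a-\iota_k|<\frac12$. These shells are disjoint, and $\rho\ge\frac14$ on them. There the integrand of $\mathcal G$ is at least $\varepsilon|\dot a|/\sqrt2$. Hence $\mathcal G\ge\varepsilon j/6$.

Also $\sum_k\chi_k\ge1-4\rho$. If $\mathcal G\le\frac18$, then $\sum_k\int\chi_k\,dt\ge\frac12$, so $j\ge1$ and $|\int\chi\,dt|\ge1/(2\sqrt j)$. Consequently
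$$
\lim_{N\to\infty}V\ge\frac12+\min\Big\{\frac18,\ \inf_{j\ge1}\Big(\frac{\varepsilon j}6+\frac1{2\sqrt j}\Big)\Big\}\ge\frac12+\frac{\varepsilon^{1/3}}8.
$$
For small $\varepsilon$ we have $\sqrt\varepsilon\le\varepsilon^{1/3}/16$. Taking $N$ large completes the proof. ∎

### 6.2. Stationary fast laws do not suffice

Time-periodic optimal fluctuations are known in macroscopic fluctuation theory [4, 1], and non-stationary optimizers are known in mean-field control [9]. The following example shows that they affect Theorem 2.3 even for independent, contractive fast particles.

Identify $\mathbb R^2$ with $\mathbb C$. Take $n=1$, $g=\mathrm{Id}$, $\mathsf f=(-1+\mathrm i\Omega)y$ with $\Omega\in\mathbb R\setminus\{0\}$, and
$$
\mathsf b(x,y,\mu)=\min\Big\{1,\Big|\int y'\,\mu(dx',dy')\Big|\Big\}.
$$
In (2.6), the mean $\bar y_s=\mathbb EY_s$ solves $\dot{\bar y}=(-1+\mathrm i\Omega)\bar y+\mathbb Eu$. So $\int_0^S|\bar y|\,ds\le\int_0^S|\mathbb Eu|\,ds$. Equality holds asymptotically for the rotating control $u_s=ce^{\mathrm i\Omega s}$. Therefore
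$$
H_\infty(\xi,P)=\max_{0\le c\le1}\Big\{c\,\mathbb EP-\frac{c^2}2\Big\},\qquad L_\infty(\xi,v)=\frac{v^2}2\quad\text{for constant }v\in[0,1].
$$
A time-independent fast law with mean $\bar y$ requires $\mathbb Eu=(1-\mathrm i\Omega)\bar y$. It therefore costs at least $(1+\Omega^2)|\bar y|^2/2$. By convexity, any mixture of such laws that produces the velocity $v$ costs at least $(1+\Omega^2)v^2/2$. A rate function built from stationary fast laws is thus too large by a factor of at least $1+\Omega^2$.
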